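\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[paper=a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Flags and Face Numbers of Cosmological Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhne and Monin characterized the faces of the cosmological polytope of a graph and counted them recursively when the graph is a tree. We determine the entire flag $f$-vector for every graph in terms of Tutte polynomials of minors, and we prove a recursion for the $f$-vector that holds for all graphs. Among connected loopless graphs with a given number of edges, every flag number is maximized by the star and minimized by the banana graph. Among trees it is minimized by the path. Finally, we show that face numbers of small codimension encode maximum cuts. Consequently they are NP-hard to approximate and need not be log-concave.
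\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite undirected graph, possibly with loops and parallel edges. We call the elements of $V$ \emph{nodes} and write $\x_v,\y_e$ for the standard basis of $\R^{V\sqcup E}$. The following polytope is due to Arkani-Hamed, Benincasa, and Postnikov. For isolated nodes we use the convention of \cite{KM}.

\begin{definition}[\cite{ABP}]
For an edge $e$ with ends $v,w$ put
\[
p_e=\x_v+\x_w-\y_e,\qquad p_{e,v}=2\x_v-p_e,\qquad p_{e,w}=2\x_w-p_e .
\]
The \emph{cosmological polytope} $P_G$ is the convex hull of these points and of the points $\x_v$ for $v\in V$. We refer to all of them as the \emph{generators} of $P_G$.
\end{definition}

The polytope $P_G$ has dimension $|V|+|E|-1$ and lies in the hyperplane where the coordinates sum to $1$.

\begin{example}
The \emph{banana graph} $B_m$ has two nodes joined by $m$ edges. The polytope $P_{B_1}$ is a triangle and $P_{B_2}$ is a triangular prism.
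\end{example}

\subsection{Physical perspective}
In the models of \cite{ABP}, the canonical form of $P_G$ is the contribution of the Feynman diagram $G$ to the wavefunction of the universe. Its poles lie on the facets, and its iterated residues are taken along chains of faces. This makes it natural to count chains of faces as well as single faces.

\subsection{Combinatorial perspective}
K\"uhne and Monin \cite[Theorem 3.1]{KM} characterized the vertex sets of the faces of $P_G$. They also computed the $f$-vector of trees recursively and counted the faces of dimension one and two.

It was recently observed that $P_G$ is dual to an order polytope \cite{FG,AFGV}. Its faces are therefore labelled by connected acyclic partitions of a poset, as in \cite{Sta86}; see also \cite{GV}. Forcey and Glew \cite{FG} further express the $f$-vectors of order polytopes of rank two through the $f$-vectors of the hypergraphic polytopes of all subhypergraphs. This is the closest earlier enumeration known to us.

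The Tutte polynomial is known to determine the $h^*$-polynomial of $P_G$ \cite{BFS}. It does not determine the $f$-vector, which already varies among trees of the same size. For connected $G$, one facet of $P_G$ (the scattering facet) is a Lawrence polytope, and the face numbers of those were related to matroids by Bayer and Sturmfels \cite{BS}.

\subsection{Our contribution}
In Section~\ref{sec:structure} we pass from the description of single faces to a parametrization of all chains of faces. The outcome, Theorem~\ref{thm:flags}, is a subtraction-free formula for the whole flag $f$-vector of $P_G$ for every graph $G$. In particular it determines the $cd$-index and the toric $h$-vector.

In Section~\ref{sec:recursion} we give a recursion for $\Phi_G(t)=\sum_F t^{\codim F}$, the sum being over all faces, with no restriction on $G$. Theorem~\ref{thm:recursion} states that
\[
\sum_{U\subseteq V}R_{G[U]}(t)\,\Phi_{G_U}(t)=1 .
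\]
Here $R$ is an explicit specialization of the Tutte polynomial, and $G_U$ arises by deleting $U$ and turning the edges that leave $U$ into loops. We obtain the $f$-vector, and all numbers of chains of bounded length, in time $3^{|V|}$ up to a polynomial factor. By comparison, a sum over subgraphs has at least $2^{|E|}$ terms.

Section~\ref{sec:bounds} contains sharp upper and lower bounds. If $G$ is connected and loopless with $m$ edges, then every flag number satisfies
\[
f_S(P_{B_m})\le f_S(P_G)\le f_S(P_{K_{1,m}}),
\]
and for trees the banana graph can be replaced by the path.

In Section~\ref{sec:cuts} we relate faces of small codimension to maximum cuts. It follows that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm even approximates the $f$-vector. It also follows that log-concavity can fail in any given codimension $k\ge3$.

\section{Preliminaries}
The faces of a polytope $P$ include $\emptyset$ and $P$. We put $\rk F=\dim F+1$ and $\codim F=\dim P-\dim F$. For a finite set $S$ of nonnegative integers, the \emph{flag number} $f_S(P)$ counts the chains of faces whose set of dimensions is $S$.

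A \emph{$k$-flag} is a sequence of faces $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_k=P$. Its \emph{weight} is $\prod_i t_i^{\rk F_i-\rk F_{i-1}}$. Following \cite{Ehr}, we let $\Psi_G(t_1,\dots,t_k)$ be the total weight of the $k$-flags of $P_G$. Its coefficients are the flag numbers with $|S|<k$, and $\Phi_G(t)=\Psi_G(1,t)$. For the graph without nodes both polynomials equal $1$. Throughout,
\[
s_0=0,\qquad s_i=t_1+\dots+t_i .
\]

For $W\subseteq V$ let $G[W]=(W,E(W))$ be the induced subgraph. For disjoint $U,W\subseteq V$ let $e(U,W)$ be the number of edges between them. For a graph $H=(W,E)$ and $C\subseteq E$, let $c(W,C)$, or just $c(C)$, be the number of components of $(W,C)$, and put $r(C)=|W|-c(C)$. The contraction $H/C$ retains all edges outside $C$, including those that become loops. The Tutte polynomial is
\[
T_H(x,y)=\sum_{C\subseteq E}(x-1)^{r(E)-r(C)}(y-1)^{|C|-r(C)}.
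\]

An \emph{acyclic partial orientation} of $H$ is a set $D$ of edges, each given a direction, with no directed cycle. We call its elements \emph{arcs}. A loop is never an arc. Put
\[
A_H(a,b)=\sum_D a^{|D|}b^{|E|-|D|}.
\]
A graph has $T_H(2,0)$ acyclic orientations \cite{Sta73}. Summing this over spanning subgraphs gives the evaluation of Gessel and Sagan \cite{GS}:
\begin{equation}\label{eq:GS}
A_H(a,b)=a^{r(E)}(a+b)^{|E|-r(E)}\,T_H\Bigl(2+\frac ba,\frac b{a+b}\Bigr).
\end{equation}

\section{Face structure of cosmological polytopes}\label{sec:structure}

\subsection{Single faces}
We need the known description of faces \cite{KM,FG} in a form that displays their dimension. We include a short proof in the coordinates of \cite{AFGV}.

The vectors $\x_v$ and $p_e$ form a basis. A linear functional is thus given by its values $\xi_v$ at $2\x_v$ and $\eta_e$ at $p_e$, and its value at $p_{e,v}$ is $\xi_v-\eta_e$. The functionals that are nonnegative on $P_G$ form the cone
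\[
\mathcal K_G=\{(\xi,\eta): \xi_v\ge0\text{ for all }v,\quad 0\le\eta_e\le\xi_v\text{ for every end $v$ of every edge $e$}\}.
\]
Their zero sets in $P_G$ are precisely the faces.

To a set $X$ of generators we attach the following data:
\begin{itemize}
\item $W$ is the set of nodes $v$ with $\x_v\notin X$;
\item $C$ is the set of $e\in E(W)$ with $p_{e,v}\in X$ for all ends $v$ of $e$;
\item $D$ is the set of $e\in E(W)\setminus C$ with $p_{e,v}\in X$ for one end $v$, directed away from $v$.
\end{itemize}
An edge $e$ is \emph{touched} if $X$ contains $p_e$ or some $p_{e,v}$.

\begin{proposition}\label{prop:faces}
The set $X$ is the set of generators lying in a face $F$ of $P_G$ if and only if
\begin{enumerate}
\item[(i)] for every end $v$ of every edge $e$, we have $\x_v\in X$ exactly when $p_e,p_{e,v}\in X$, and
\item[(ii)] $D$ is an acyclic partial orientation of $G[W]/C$.
\end{enumerate}
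In this case
\begin{equation}\label{eq:rank}
\codim F=c(W,C)+\#\{\text{untouched edges}\},\qquad
\rk F=|V|-c(W,C)+\#\{\text{touched edges}\}.
\end{equation}
\end{proposition}
\begin{proof}
Suppose $X$ is cut out by $(\xi,\eta)\in\mathcal K_G$. Then (i) follows from $2\x_v=p_e+p_{e,v}$. The function $\xi$ is constant on the components of $(W,C)$ and increases strictly along arcs, which gives (ii).

Conversely, assume (i) and (ii). Let $\xi$ vanish outside $W$, and give the components of $(W,C)$ distinct positive values that increase along arcs. By (i), we have $p_e\in X$ for $e\notin E(W)$ and $p_e\notin X$ for $e\in C\cup D$. Put $\eta_e=0$ if $p_e\in X$, put $\eta_e=\min_{v\in e}\xi_v$ if $e\in C\cup D$, and put $\eta_e=\frac12\min_{v\in e}\xi_v$ otherwise. This functional lies in $\mathcal K_G$, and the generators on which it vanishes are those in $X$.

Finally, $\codim F$ is the dimension of the space of all functionals vanishing on $X$. Such a functional is given by one free value of $\xi$ on each component of $(W,C)$ and one free value $\eta_e$ for each untouched edge.
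\end{proof}

\subsection{Flags of faces}
For a graph $H=(W,E)$ and $i\ge1$ define
\begin{equation}\label{eq:Lambda}
\Lambda_i(H)=\sum_{\emptyset=C_0\subseteq\dots\subseteq C_{i-1}\subseteq E}
t_i^{c(C_{i-1})}A_{H/C_{i-1}}(s_{i-1},s_i)
\prod_{j=1}^{i-1}t_j^{c(C_{j-1})-c(C_j)}A_{(W,C_j)/C_{j-1}}(s_{j-1},t_j).
\end{equation}
By \eqref{eq:GS}, each factor $A$ is a specialization of the Tutte polynomial of a minor of $H$.

\begin{theorem}\label{thm:flags}
For every graph $G=(V,E)$ and every $k\ge1$,
\[
\Psi_G(t_1,\dots,t_k)=\sum_{V=V_1\sqcup\dots\sqcup V_k}\ \prod_{i=1}^k
(s_{i-1}+s_i)^{e(V_i,\,V_{i+1}\cup\dots\cup V_k)}\,\Lambda_i(G[V_i]),
\]
where the sum runs over ordered partitions whose parts may be empty.
\end{theorem}
\begin{proof}
A $k$-flag is determined by the \emph{entry times} $\tau(p)=\min\{j:p\in F_j\}$ of the generators. A function $\tau$ with values in $\{1,\dots,k\}$ arises in this way if and only if each set $X_j=\{p:\tau(p)\le j\}$ satisfies Proposition~\ref{prop:faces}. Condition (i) holds for all $j$ exactly when
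\begin{equation}\label{eq:max}
\tau(\x_v)=\max\{\tau(p_e),\tau(p_{e,v})\}\quad\text{for every end $v$ of every edge $e$.}
\end{equation}
Fix the sets $V_i=\{v:\tau(\x_v)=i\}$. By \eqref{eq:rank}, the weight of a flag is a product of two kinds of factors. Each edge contributes $t_j$, where $j$ is the first time it is touched. The remaining factor records the increments of $|V|-c(W,C)$, and we call it the node factor.

\begin{description}
\item[Step 1] \emph{Edges between different parts.}
Let $e$ join $u\in V_i$ to $v\in V_l$ with $i<l$. Then \eqref{eq:max} says that $\tau(p_{e,v})=l$ and $\max\{\tau(p_e),\tau(p_{e,u})\}=i$. Thus $e$ never belongs to the set $C$ of any $X_j$, and whenever it is an arc it points from $u$ to $v$.

Hence, for each $X_j$, every component of $(W,C)$ lies within one part, and so does every directed cycle of $D$ in $G[W]/C$. Condition (ii) can therefore be checked separately on the graphs $G[V_i]$, and on $G[V_i]$ it concerns only the times $j<i$. The choices for $e$ are subject to no further condition. Their total weight is $t_i+2s_{i-1}=s_{i-1}+s_i$.

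\item[Step 2] \emph{Separating the acyclicity conditions.}
Fix $i$ and put $H=G[V_i]$. For $0\le j<i$ let $C_j$ and $D_j$ be the restrictions to $H$ of the data of $X_j$, and put $C_i=E(V_i)$. Then $\emptyset=C_0\subseteq\dots\subseteq C_i$. Put $D_j'=D_j\cap C_{j+1}$. We claim that every $D_j$ is acyclic in $H/C_j$ if and only if every $D'_j$ is acyclic in $(V_i,C_{j+1})/C_j$.

One implication is clear. For the other we use descending induction on $j$, starting from $D_{i-1}=D'_{i-1}$. Let $j<i-1$ and consider a directed cycle of $D_j$ in $H/C_j$. Its arcs outside $C_{j+1}$ belong to $D_{j+1}$ with the same directions, and they form a closed directed walk in $H/C_{j+1}$. By induction there are no such arcs. So the cycle lies in $D'_j$, a contradiction.

\item[Step 3] \emph{Edges within a part.}
Fix the chain $C_0\subseteq\dots\subseteq C_{i-1}$. The contribution of $V_i$ to $|V|-c(W,C)$ is $|V_i|-c(C_j)$ at a time $j<i$, and $|V_i|$ from time $i$ on. Its contribution to the node factor is therefore
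\[
t_i^{c(C_{i-1})}\prod_{j=1}^{i-1}t_j^{c(C_{j-1})-c(C_j)}.
\]
By Step 2, the layers $C_j\setminus C_{j-1}$ can be treated independently.

Let $e\in C_j\setminus C_{j-1}$ with $j<i$. Then $\tau(p_e)=i$ by \eqref{eq:max}. If $e\notin D'_{j-1}$, all points $p_{e,v}$ enter at time $j$, which has weight $t_j$. If $e$ is an arc of $D'_{j-1}$, the point at its head enters at time $j$ and the point at its tail enters at an arbitrary earlier time. These choices have total weight $s_{j-1}$. The layer thus contributes $A_{(V_i,C_j)/C_{j-1}}(s_{j-1},t_j)$.

Now let $e\in C_i\setminus C_{i-1}$. If $e$ is an arc of $D'_{i-1}$, then again $\tau(p_e)=i$ and the total weight is $s_{i-1}$. Otherwise all points $p_{e,v}$ enter at time $i$ and $\tau(p_e)\le i$ is arbitrary, which has total weight $s_i$. This layer contributes $A_{H/C_{i-1}}(s_{i-1},s_i)$.
\end{description}
Summing over the chains gives $\Lambda_i(G[V_i])$. Together with Step 1 this proves the formula.
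\end{proof}

We record the case $(t_1,t_2)=(1,t)$, which is close to the decomposition used in \cite{FG}:
\begin{equation}\label{eq:Phi}
\Phi_G(t)=\sum_{W\subseteq V}\Lambda(G[W]),\qquad
\Lambda(H)=\sum_{C\subseteq E(H)}t^{c(C)}A_{H/C}(1,1+t).
\end{equation}

\begin{example}\label{ex:closed}
For a forest, every partial orientation of every contraction is acyclic. Hence
\[
\Phi_G(t)=\sum_{W\subseteq V}t^{c(G[W])}(1+3t+t^2)^{|E(W)|},
\]
which solves the recursion of \cite[Section 4]{KM} for trees. For the star and the banana graph, \eqref{eq:Phi} gives
\[
\Phi_{K_{1,m}}=(1+t)^m\bigl(1+t(2+t)^m\bigr),\qquad
\Phi_{B_m}=1+2t+t(1+2t)(2+t)^m-t(1+t)^{m+1}.
\]
\end{example}

\section{Recursions}\label{sec:recursion}
The formulas above sum over sets of edges. We now replace them by recursions over sets of nodes. The tool is inclusion--exclusion on sources, familiar from the enumeration of acyclic digraphs \cite{Rob,Sta73}.

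Let $\omega$ be a function on graphs with values in a commutative ring. Assume that it is \emph{multiplicative}, meaning that its value on a graph is the product of its values on the components. Put $\bar\omega(H)=(-1)^{c(H)}\omega(H)$. For $H=(W,E)$ put
\[
(\cA_{a,b}\,\omega)(H)=\sum_{C\subseteq E}\omega(W,C)\,A_{H/C}(a,b).
\]
Both functions are again multiplicative.

\begin{lemma}\label{lem:sources}
If $H=(W,E)$ has at least one node, then
\[
\sum_{U\subseteq W}(\cA_{0,b}\,\bar\omega)(H[U])\,(a+b)^{e(U,W\setminus U)}\,(\cA_{a,b}\,\omega)(H[W\setminus U])=0.
\]
\end{lemma}
\begin{proof}
Consider triples $(C,D,\Sigma)$, where $D$ is an acyclic partial orientation of $H/C$ and $\Sigma$ is a set of nodes of $H/C$ with no incoming arc. Give such a triple the weight $(-1)^{|\Sigma|}\omega(W,C)a^{|D|}b^{|E|-|C|-|D|}$. Every $D$ has a source, so the weights sum to zero.

Now group the triples by the union $U\subseteq W$ of the components in $\Sigma$. Inside $U$ the set $C$ is arbitrary and there are no arcs, which gives the first factor. An edge leaving $U$ is not in $C$, and it is either undirected or directed away from $U$. This gives the second factor. No directed cycle can meet $U$, so on $W\setminus U$ we may choose any $C$ and any acyclic $D$. This gives the third factor.
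\end{proof}

\begin{definition}
For $U\subseteq V$ let $G_U$ be the graph obtained from $G[V\setminus U]$ by adding a loop at $w$ for each edge of $G$ between $U$ and a node $w\notin U$. For a graph $H=(W,E)$ put
\[
R_H(t)=\sum_{C\subseteq E}(-t)^{c(C)}(1+t)^{|E|-|C|}
=(-t)^{c(H)}(1+t)^{|E|-r(E)}\,T_H\Bigl(1-t-t^2,\frac{2+t}{1+t}\Bigr).
\]
\end{definition}

\begin{theorem}\label{thm:recursion}
For every graph $G=(V,E)$,
\[
\Phi_G(t)=1-\sum_{\emptyset\ne U\subseteq V}R_{G[U]}(t)\,\Phi_{G_U}(t).
\]
\end{theorem}
\begin{proof}
Adding a loop multiplies $\Lambda$ by $2+t$. So \eqref{eq:Phi} gives
\[
\sum_{U\subseteq V}R_{G[U]}\Phi_{G_U}
=\sum_{W\subseteq V}\sum_{U\subseteq W}R_{G[U]}\,(2+t)^{e(U,W\setminus U)}\Lambda(G[W\setminus U]).
\]
For $\omega(H)=t^{c(H)}$ we have $R=\cA_{0,1+t}\,\bar\omega$ and $\Lambda=\cA_{1,1+t}\,\omega$. By Lemma~\ref{lem:sources} the inner sum vanishes unless $W=\emptyset$, in which case it is $1$.
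\end{proof}

Since $(G_U)_{U'}=G_{U\cup U'}$, the recursion only ever visits $2^{|V|}$ graphs.

\begin{example}
A node with two loops has $\Phi=1+t(2+t)^2$, and $R_{B_2}=t^2(1+t)^2-t(3+2t)$. We recover the face numbers of the prism:
\[
\Phi_{B_2}=1+2t\bigl(1+t(2+t)^2\bigr)-R_{B_2}=1+5t+9t^2+6t^3+t^4.
\]
\end{example}

The same method evaluates the formula for flags.

\begin{corollary}\label{cor:algorithm}
For fixed $k$, the polynomial $\Psi_G(t_1,\dots,t_k)$ can be computed in time $3^{|V|}(|V|+|E|)^{O(1)}$.
\end{corollary}
\begin{proof}
By the \emph{table} of a function we mean the list of its values on all $G[W]$. Let $\omega$ be multiplicative, and let $J(U)$ be the part of the sum $(\cA_{0,b}\,\omega)(G[U])$ in which $(U,C)$ is connected. As in \cite{BHKK}, we fix a node $u\in W$ and split off its component:
\[
(\cA_{0,b}\,\omega)(G[W])=\sum_{u\in U\subseteq W}J(U)\,b^{e(U,W\setminus U)}(\cA_{0,b}\,\omega)(G[W\setminus U]).
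\]
This converts the tables of $J$ and $\cA_{0,b}\,\omega$ into each other. Multiplying $\omega$ by $z^{c}$ multiplies $J$ by $z$. Hence the table of $\cA_{0,b}\,\omega$ yields that of $\cA_{0,b}(z^c\omega)$ and, by Lemma~\ref{lem:sources}, that of $\cA_{a,b}\,\omega$. Each conversion involves $O(3^{|V|})$ terms.

Let $\omega_0(H)=t_1^{|V(H)|}$ if $H$ has no edges and $\omega_0(H)=0$ otherwise. For $j\ge1$ put
\[
\omega_j=(t_{j+1}/t_j)^{c}\,\cA_{s_{j-1},t_j}\,\omega_{j-1}.
\]
Then \eqref{eq:Lambda} reads $\Lambda_i=\cA_{s_{i-1},s_i}\,\omega_{i-1}$. Splitting the undirected edges into two classes shows that $\cA_{0,y}\cA_{a,b}=\cA_{a,b+y}$. So the conversions lead from the table of $\cA_{0,y+t_j}\,\omega_{j-1}$ to that of $\cA_{0,y}\,\omega_j$. Starting from $(\cA_{0,y}\,\omega_0)(G[W])=t_1^{|W|}y^{|E(W)|}$, we obtain the table of $\Lambda_i$ after $O(i)$ conversions.

Finally, we evaluate the sum in Theorem~\ref{thm:flags} by adding the parts $V_k,\dots,V_1$ one at a time and remembering only their union. Each stage has $3^{|V|}$ terms. For fixed $k$, all quantities are Laurent polynomials whose exponents and coefficient lengths are polynomially bounded.
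\end{proof}

\section{Extremal graphs}\label{sec:bounds}
If $G$ is connected and loopless with $m\ge1$ edges, then $P_G$ has $3m$ vertices. The next result is thus an upper and a lower bound theorem for cosmological polytopes with a given number of vertices. Let $\Pi_{m+1}$ be the path with $m$ edges.

\begin{theorem}\label{thm:bounds}
Let $G$ be a connected loopless graph with $m\ge1$ edges. For every $S$,
\[
f_S(P_{B_m})\le f_S(P_G)\le f_S(P_{K_{1,m}}).
\]
If $G$ is a tree, then also $f_S(P_{\Pi_{m+1}})\le f_S(P_G)$. For $S=\{1\}$, each of the three bounds is attained only by the graph that appears in it.
\end{theorem}

By Example~\ref{ex:closed}, the total number of faces of $P_G$ therefore lies between $3^{m+1}-2^{m+1}+3$ and $6^m+2^m$.

\subsection{Trees}
Fix $k$. For a graph $G$ with a root $v$, let $\psi_i(G,v)$ be the total weight of the $k$-flags with $\tau(\x_v)=i$, divided by $t_i$. Inequalities between polynomials are meant coefficientwise.

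\begin{lemma}\label{lem:monotone}
We have $\psi_1(G,v)\le\psi_2(G,v)\le\dots\le\psi_k(G,v)$.
\end{lemma}
\begin{proof}
Take a flag with $\tau(\x_v)=i<k$. The face $F_{i-1}$ is an intersection of facets of $F_i$ and does not contain $\x_v$. Choose a facet $F'$ of $F_i$ with $F_{i-1}\subseteq F'$ and $\x_v\notin F'$, and replace $F_i$ by $F'$. The new flag has $\tau(\x_v)=i+1$, and the weight has been multiplied by $t_{i+1}/t_i$. This map is injective, because $F_i$ is the smallest face containing $F'$ and $\x_v$.
\end{proof}

When $H$ is a path, the operation in the next proposition is Csikv\'ari's generalized tree shift \cite{Csi}.

\begin{proposition}\label{prop:shift}
Let $H$ be a graph with an automorphism exchanging two nodes $u$ and $v$, and let $H_1,H_2$ be rooted graphs. Form $G$ by gluing the root of $H_1$ to $u$ and the root of $H_2$ to $v$. Form $G'$ by gluing both roots to $u$. Then $\Psi_G\le\Psi_{G'}$.
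\end{proposition}
\begin{proof}
First consider any two graphs glued at a single node $w$. The conditions of Proposition~\ref{prop:faces} can be checked on the two sides separately. So a face $F$ for the union is a pair of faces $F^1,F^2$ of which both or neither contain $\x_w$. By \eqref{eq:rank}, $\rk F$ equals $\rk F^1+\rk F^2-1$ in the first case and $\rk F^1+\rk F^2$ in the second. Thus a flag for the union is a pair of flags with the same entry time $i$ of $\x_w$, and its weight is the product of their weights divided by $t_i$.

Let $\alpha_i$ and $\beta_i$ be the polynomials $\psi_i$ of $H_1$ and $H_2$. Let $M_{ij}$ be the total weight of the flags of $P_H$ with $\tau(\x_u)=i$ and $\tau(\x_v)=j$. Then $\Psi_G=\sum_{i,j}M_{ij}\alpha_i\beta_j$ and $\Psi_{G'}=\sum_{i,j}M_{ij}\alpha_i\beta_i$. The automorphism gives $M_{ij}=M_{ji}$, so
\[
\Psi_{G'}-\Psi_G=\sum_{i<j}M_{ij}(\alpha_j-\alpha_i)(\beta_j-\beta_i).
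\]
This is nonnegative by Lemma~\ref{lem:monotone}.
\end{proof}

\begin{corollary}\label{cor:trees}
Every tree $T$ with $m$ edges satisfies $\Psi_{\Pi_{m+1}}\le\Psi_T\le\Psi_{K_{1,m}}$.
\end{corollary}
\begin{proof}
If $T$ is not a star, let $H$ be an edge neither of whose ends is a leaf. Then $T$ has the form $G$ of Proposition~\ref{prop:shift}, and $G'$ has one more leaf. Repeating this step leads to the star.

If $T$ is not a path, let $H$ be the path from a leaf $v$ to the nearest node $u$ of degree at least three. Then $T$ has the form $G'$, with $H_1$ and $H_2$ each containing an edge, and $G$ has one leaf fewer. Repeating this step leads to the path.
\end{proof}

\subsection{General graphs}
We compare polytopes of different dimensions by a standard projection argument.

\begin{lemma}\label{lem:projection}
If $Q=\pi(P)$ for an affine map $\pi$, then $f_S(Q)\le f_S(P)$ for all $S$.
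\end{lemma}
\begin{proof}
Let $Q_1\subset\dots\subset Q_l$ be faces of $Q$, and consider the faces $\hat Q_i=P\cap\pi^{-1}(Q_i)$ of $P$. Suppose that $F$ is a face of $\hat Q_i$ with $\dim\pi(F)=\dim F<\dim Q_i$. The faces of $\hat Q_i$ that cover $F$ affinely span $\hat Q_i$, so one of them has an image of dimension $\dim F+1$.

Starting from $\emptyset$ and repeating this step, we find faces $F_1\subset\dots\subset F_l$ of $P$ with $\pi(F_i)\subseteq Q_i$ and $\dim F_i=\dim\pi(F_i)=\dim Q_i$. They determine the original chain, since $Q_i$ is the smallest face containing $\pi(F_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Corollary~\ref{cor:trees} gives the path bound.

\emph{The star bound.} Choose a spanning tree of $G$. For each remaining edge, replace one of its ends by a new leaf. The result is a tree $T$ with $m$ edges. Sending each new leaf back to the node it replaced defines a linear map from $P_T$ onto $P_G$. Lemma~\ref{lem:projection} and Corollary~\ref{cor:trees} give $f_S(P_G)\le f_S(P_T)\le f_S(P_{K_{1,m}})$.

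\emph{The banana bound.} Choose distinct numbers $\lambda_v\in[0,1]$ for $v\in V$, among them $0$ and $1$. Let $L$ be the space of functionals $(\xi,\eta)$ with $\xi_v=(1-\lambda_v)a+\lambda_vb$ for some $a,b\in\R$. It has dimension $m+2$ and contains the coordinate sum. So the image $Q$ of $P_G$ in $L^*$ has dimension $m+1$, and the cone over $Q$ is dual to $\mathcal K_G\cap L$. Taking the section $a+b=1$, we see that $Q$ is combinatorially dual to
\[
O=\{(b,\eta):0\le b\le1,\ 0\le\eta_e\le h_e(b)\},\qquad
h_e(b)=\min_{v\in e}\bigl((1-\lambda_v)(1-b)+\lambda_vb\bigr).
\]
For $B_m$ the same construction gives a polytope $O_0$ dual to $P_{B_m}$ itself, in which every $h_e$ equals $h(b)=\min\{b,1-b\}$. By Lemma~\ref{lem:projection} and duality, it suffices to inject the chains of nonempty faces of $O_0$ into those of $O$, preserving dimensions.

Each $h_e$ is positive on $(0,1)$ and is the minimum of two distinct affine functions that agree at $b=\frac12$. Hence, over the strip $0<b<1$, the rescaling $\eta_e\mapsto\eta_eh_e(b)/h(b)$ is a homeomorphism from $O_0$ to $O$. It preserves the set of tight inequalities, if we match the two upper bounds on $\eta_e$ in the order of their slopes. It therefore induces a dimension-preserving isomorphism between the posets of faces that meet the strip.

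The only other nonempty faces of $O_0$ are one vertex with $b=0$ and one with $b=1$. Such a vertex can only be the first member of a chain. If a face meeting the strip contains the vertex with $b=0$, then the corresponding face of $O$ has points with arbitrarily small $b$, and so it has a vertex with $b=0$. The same holds for $b=1$. We map the first member to such a vertex in the image of the second member, or in $O$ if there is no second member. This defines the required injection.

\emph{Equality.} The case $m=1$ is trivial, so let $m\ge2$. By \cite[Theorem 5.1]{KM}, $P_G$ has $\binom{3m}2-2m+\ell-2\Delta_2$ edges, where $\ell$ counts the leaves of $G$ and $\Delta_2$ counts its pairs of parallel edges. We have $0\le\ell\le m$, with $\ell=m$ only for the star. We have $0\le\Delta_2\le\binom m2$, with $\Delta_2=\binom m2$ only for $B_m$. A tree has $\ell\ge2$, with equality only for the path.
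\end{proof}

\section{Counting faces of small codimension}\label{sec:cuts}
Write $\varphi_k(G)$ for the number of faces of $P_G$ of codimension $k$. Let $H$ be a connected simple graph with $n$ nodes and $m$ edges, of which $q$ are \emph{marked}. Consider the partitions of its nodes into at most $k$ blocks, each inducing a connected subgraph. Let $\kappa_k$ be the largest number of marked edges between different blocks of such a partition.

Form the simple graph $G_\mu$ from $H$ by adding, for each marked edge $uv$, a set of $\mu$ new nodes adjacent to $u$ and $v$.

\begin{theorem}\label{thm:cuts}
For $1\le k\le n$ and $\mu\ge1$,
\[
1\le\frac{\varphi_k(G_\mu)}{4^{\mu q}\,(5/4)^{\mu\kappa_k}}\le(n+1)^n\,8^m\,(1+128\mu q)^k .
\]
\end{theorem}
\begin{proof}
Let a face be cut out by $(\xi,\eta)\in\mathcal K_{G_\mu}$, and let $w$ be a new node with neighbours $u,v$. Seven generators belong to $w$ and its two edges. The \emph{state} of $w$ records which of them lie in the face. Call $w$ \emph{loose} if $\{w\}$ is a component of $(W,C)$ or one of its edges is untouched. By \eqref{eq:rank}, a face of codimension $k$ has at most $k$ loose nodes.

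We count the states in which $w$ is not loose, for given $\xi_u$ and $\xi_v$. One of them has $\xi_w=0$. In the others $\xi_w>0$, one edge at $w$ lies in $C$, and on the other edge $\eta$ equals either $0$ or the minimum of $\xi$ on its ends. Including the first state, the number of possibilities is
\begin{itemize}
\item $1+3=4$ if $\xi_u=\xi_v>0$;
\item $1+2\cdot2=5$ if $\xi_u$ and $\xi_v$ are positive and distinct;
\item at most $2$ if $\xi_u\xi_v=0$.
\end{itemize}
The list of these states depends only on the relative order of $0,\xi_u,\xi_v$.

For the lower bound, take a partition attaining $\kappa_k$. After splitting blocks if necessary, it has exactly $k$ connected blocks. Give them distinct positive values of $\xi$. On an edge of $H$ inside a block let $\eta$ be the value of that block, and on the other edges of $H$ let $\eta=0$. Now choose for each new node, independently, a state that is not loose. This gives $4^{\mu(q-\kappa_k)}5^{\mu\kappa_k}$ distinct faces. In each of them all edges are touched and $c(W,C)=k$, so the codimension is $k$.

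For the upper bound, represent each face of codimension $k$ by a functional as constructed in Proposition~\ref{prop:faces}, so that distinct components of $(W,C)$ have distinct values. There are at most $(n+1)^n$ possibilities for the relative order of $0$ and the values $\xi_u$ with $u\in V(H)$. There are at most $8^m$ possibilities for the generators of the edges of $H$. There are at most $(1+2^7\mu q)^k$ possibilities for the loose nodes and their states.

The positive values of $\xi$ split $W\cap V(H)$ into at most $k$ blocks. These are connected in $H$, because the two neighbours of a new node are adjacent. As $H$ is connected, the blocks, if there are any, can be enlarged to a partition of $V(H)$ into connected blocks. So at most $\kappa_k$ marked edges have ends with distinct positive values. The remaining new nodes therefore have at most $4^{\mu q}(5/4)^{\mu\kappa_k}$ combinations of states. Together these data determine the face.
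\end{proof}

Our first consequence is that the running time in Corollary~\ref{cor:algorithm} cannot be made polynomial, even if large errors are allowed.

\begin{corollary}
Fix $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates the number of ridges $\varphi_2(G)$ within a factor $2^{|V|^{1-\varepsilon}}$ for all connected simple graphs $G=(V,E)$.
\end{corollary}
\begin{proof}
Given a simple graph on $n$ nodes, mark its edges in $H=K_n$. Then $\kappa_2$ is the size of its maximum cut, which is NP-hard to compute \cite{GJS}. Take $\mu=n^{\lceil3/\varepsilon\rceil}$. The graph $G_\mu$ has at most $\mu n^2$ nodes, and $(\mu n^2)^{1-\varepsilon}\le\mu/n$. By Theorem~\ref{thm:cuts}, an approximation as in the statement determines $\mu\kappa_2\log(5/4)$ up to an additive error $O(\mu/n+n^2+\log\mu)=o(\mu)$. For large $n$ this determines $\kappa_2$.
\end{proof}

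The second consequence concerns the shape of the $f$-vector. Our choice of $H$ follows Larson's use of generalized theta graphs to show that the numbers of flats of a matroid need not be log-concave \cite{Lar}.

\begin{corollary}
For every $k\ge3$, the ratio $\varphi_{k-1}(G)\varphi_{k+1}(G)/\varphi_k(G)^2$ is unbounded on simple series-parallel graphs. In particular, $f$-vectors of cosmological polytopes need not be log-concave.
\end{corollary}
\begin{proof}
Let $H$ consist of an edge $uv$ and $k$ further nodes adjacent to both $u$ and $v$. Mark every edge except $uv$. The graphs $G_\mu$ are built by repeatedly gluing a triangle along an edge, so they are series-parallel.

Consider a partition of $V(H)$ into $j$ connected blocks, where $2\le j\le k+1$. A block containing neither $u$ nor $v$ is a singleton. So the partition cuts $2(j-1)$ marked edges if $u$ and $v$ share a block, and $k+j-2$ otherwise. Both cases occur, whence
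\[
\kappa_{k-1}=2k-3,\qquad\kappa_k=2k-2,\qquad\kappa_{k+1}=2k .
\]
By Theorem~\ref{thm:cuts}, the ratio for $G_\mu$ is at least $(5/4)^\mu$ divided by a polynomial in $\mu$.
\end{proof}

\begin{remark}
We do not know whether log-concavity can fail at $k=2$, or whether the $f$-vector of $P_G$ is always unimodal.
\end{remark}

\end{document}
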